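\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\A{{\mathcal A}}
\def\OO{{\mathcal O}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fc{{\mathfrak c}}
\def\ff{{\mathfrak f}}
\def\fg{{\mathfrak g}}
\def\fl{{\mathfrak l}}
\def\fp{{\mathfrak p}}
\def\fP{{\mathfrak P}}
\def\ee{{\varepsilon}}
\def\ib{{\mathrm i}}
\def\jb{{\mathrm j}}
\def\lqs{\leqslant}
\def\gqs{\geqslant}
\def\Tr{\operatorname{Tr}}
\newcommand{\e}{\eqref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Higher Rademacher symbols and optimal denominators\\ in every degree}
\author{Claude}
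\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The integrality of the higher Rademacher symbols means that the denominator of $\zeta(1-2n)$ is a common denominator for the zeta values at $1-n$ of narrow ideal classes of real quadratic orders. We prove that for orders in totally real fields of any degree $d$, the least common denominator of these values is exactly the denominator of $\zeta(1-dn)$. The orders of a single field attain it if and only if Leopoldt's conjecture holds for that field at the primes involved. The proof gives the fractional part of each value. For rings of integers the bound is never optimal. It is too large by exactly a factor $2$ in degrees $2$ and $3$, and in general by a factor bounded in terms of $d$.
\end{abstract}

\section{Introduction}

Write $\zeta(1-2n)=\ib_n/\jb_n$ in lowest terms with $\jb_n>0$. For $n\gqs 2$, Duke \cite{Du} built the higher Rademacher symbol $\Psi_n$ on $\mathrm{SL}(2,\Z)$ out of Dedekind sums and showed that
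\begin{equation}\label{duke}
 \Psi_n(A)=\jb_n\,\zeta(1-n,\A)
\end{equation}
when $A$ is the primitive hyperbolic matrix attached to a narrow ideal class $\A$ of a real quadratic field. See \cite{BS} for the same connection with arbitrary orders. Duke's conjecture that $\Psi_n$ takes integer values is the main theorem of O'Sullivan's paper \cite{OS}. Bekki and Sakamoto \cite{BS} gave another proof, from Harder's theorem on the Eisenstein class. Using Hida theory, they also showed that $\jb_n$ cannot be reduced if all orders of all real quadratic fields are allowed. We find the optimal statement in every degree, and then determine what each individual class contributes.

Let $F$ be a totally real field of degree $d\gqs 2$ with ring of integers $\OO_F$. Let $\OO$ be an order in $F$ and $\A$ a narrow class of invertible ideals of $\OO$. Then $\zeta(s,\A)$ is the continuation of $\sum N\fg^{-s}$, summed over the integral ideals $\fg\in\A$, with $N\fg=[\OO:\fg]$. Throughout, $n\gqs 2$ and $dn$ is even. (For odd $dn$ the values at $1-n$ vanish.) Following \e{duke}, put
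\begin{equation*}
 \frac{\ib}{\jb}:=\frac{\ib_{dn/2}}{\jb_{dn/2}}=\zeta(1-dn),\qquad \Psi_n(\A):=\jb\,\zeta(1-n,\A).
\end{equation*}
By von Staudt's theorem, $\jb=\prod_{p-1\mid dn}p^{1+\nu_p(dn)}$, where $\nu_p$ is the $p$-adic valuation. Let $\jb_F$ be the part of this product coming from the primes at which Leopoldt's conjecture holds for $F$.

\begin{theorem}\label{main}
For all $d$ and $n$ as above the following hold.
\begin{enumerate}
\item We have $\Psi_n(\A)\in\Z$ for every narrow class of every order in every totally real field of degree $d$.
\item For a given $F$, the denominator of $\zeta(1-n,\A)$ always divides $\jb_F$. There are infinitely many orders of $F$ for which it equals $\jb_F$ for every class $\A$.
\item Every real abelian field of degree $d$ has infinitely many orders with $\gcd(\Psi_n(\A),\jb)=1$ for all $\A$. Hence $\jb$ is the least common denominator of the values $\zeta(1-n,\A)$ in degree $d$.
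\end{enumerate}
\end{theorem}

Even for $d=2$ this is stronger than the sharpness in \cite{BS}, since one class in any prescribed real quadratic field is enough. Theorem \ref{main} comes from a formula of von Staudt--Clausen type. Put $F_p=F\otimes\Q_p$ and $\OO_p=\OO\otimes\Z_p$. Let $U$ be the group of totally positive units of $\OO$, with closure $\overline U$ in $\OO_p^\times$, and set
\begin{equation*}
 I_p=I_p(\OO):=[\OO_p^\times:\Z_p^\times\overline U],
\end{equation*}
with $\nu_p(I_p)=\infty$ if this index is infinite. Call $p$ \emph{admissible} for $\OO$ if $N(c)^n\in 1+2p\Z_p$ for all $c\in\OO_p^\times$. Taking $c\in\Z_p^\times$ shows that admissible primes divide $\jb$. Finally let
\begin{equation*}
 \sigma_p:=\sum_y N(y)^n\,|N(y)|_p\ \in\ 1+p^{n-1}\Z_p,
\end{equation*}
where $y$ runs over representatives of $(\OO_p\cap F_p^\times)/\OO_p^\times$ that include $y=1$.

\begin{theorem}\label{exact}
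If $p$ is not admissible then $\zeta(1-n,\A)\in\Z_p$. If $p$ is admissible and $\fg\in\A$ is integral with norm prime to $p$, then
\begin{equation}\label{cong}
 \zeta(1-n,\A)\equiv \lambda_p\,\sigma_p\,N\fg^{\,n}\,\zeta(1-dn) \pmod{\Z_p}.
\end{equation}
Here $\lambda_p$ is the normalized $p$-adic regulator \e{lam} of $\OO$, which satisfies $\nu_p(\lambda_p)=\nu_p(I_p)$. In particular the denominator of $\zeta(1-n,\A)$ is the same for all classes of $\OO$, and equals
\begin{equation}\label{den}
 \prod_{p\ \mathrm{admissible}}p^{\max(0,\ \nu_p(\jb)-\nu_p(I_p))}.
\end{equation}
\end{theorem}

The orders that attain the bound in Theorem \ref{main} are not maximal, so it is natural to ask whether $\jb$ is also optimal for rings of integers. It never is. Let $\jb/\kappa(d,n)$ be the least common denominator of the $\zeta(1-n,\A)$ as $\OO$ runs over the rings of integers of all totally real fields of degree $d$.

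\begin{theorem}\label{max}
The integer $\kappa(d,n)$ has the following properties.
\begin{enumerate}
\item It is divisible by $\gcd(\jb,2^{\lfloor d/2\rfloor})$.
\item It divides a positive integer that depends only on $d$.
\item It equals $2$ when $d=2$ or $d=3$.
\end{enumerate}
\end{theorem}

We have not determined $\kappa(d,n)$ exactly for $d\gqs4$. For each such $d$, what remains is to find the least possible value of $\nu_p(I_p)$ at finitely many small primes.

Our tools are the congruences of Deligne and Ribet \cite{DR} and Colmez's residue formula \cite{Col}, stated in Section \ref{pre}. Upper bounds for the denominators of ray class zeta values are a well-known consequence of the former, as \cite{BS} points out for maximal quadratic orders. The link between such denominators and Leopoldt's conjecture goes back to Serre \cite{Se}. The closest earlier work to Theorem \ref{exact} is by Gras \cite{Gr}. He found the $p$-adic valuations of the denominators of partial zeta values of abelian extensions of $F$, with the Euler factors above $p$ removed, and deduced criteria for Leopoldt's conjecture. Theorem \ref{exact} is a version of this for arbitrary orders, with all Euler factors present, in a form that gives the fractional part. Section \ref{ray} makes the passage from orders to ray classes, Section \ref{pf} proves Theorems \ref{main} and \ref{exact}, and Section \ref{mx} constructs the fields needed for Theorem \ref{max}. In Section \ref{fur} we return to $\Psi_n(A)$ and find, for example, its parity.

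\section{Preliminaries}\label{pre}

\subsection{The regulator $\lambda_p$ and the index $I_p$}

Let $E$ be the group of totally positive units of $\OO_F$. Take a subgroup $E'$ of finite index, with basis $\ee_1,\dots,\ee_{d-1}$, and a lattice $L\subset F$ of rank $d$. Define $R_p(E',L)\in\Q_p$ to be the determinant of
\begin{equation*}
 1,\ \log_p\ee_1,\ \dots,\ \log_p\ee_{d-1}\ \in F_p
\end{equation*}
with respect to a $\Z$-basis of $L$. The basis is oriented so that the same determinant, formed in $F\otimes\R$ with real logarithms, is positive. For $E''\subseteq E'$ and $L'\subseteq L$ of finite index,
\begin{equation}\label{scale}
 R_p(E'',L')=\frac{[E':E'']}{[L:L']}\,R_p(E',L).
\end{equation}
Leopoldt's conjecture for $F$ at $p$ says that these determinants are nonzero. Brumer \cite{Br} proved it for all $p$ when $F$ is abelian over $\Q$.

Let $\mu$ be the Haar measure on $F_p$ with $\mu(\OO_p)=1$, and set
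\begin{equation}\label{lam}
 \lambda_p:=R_p(U,\OO)\,\frac{\mu(\OO_p^\times)}{1-1/p},\qquad \rho_p:=\Bigl(1-\frac1p\Bigr)\frac{\lambda_p}{d}.
\end{equation}
If $\OO$ is quadratic of discriminant $D$, and $\ee>1$ generates $U$, this reads
\begin{equation}\label{quad}
 \lambda_p=2\Bigl(1-\frac{\chi_D(p)}{p}\Bigr)\frac{\log_p\ee}{\sqrt D},
\end{equation}
with $\chi_D$ the Kronecker symbol. The next lemma is a variant of an index computation in the appendix to \cite{Coa}.

\begin{lemma}\label{ind}
We have $\nu_p(\lambda_p)=\nu_p(I_p)$. So $\lambda_p\in\Z_p$, and $I_p$ is finite exactly when Leopoldt's conjecture holds for $F$ at $p$. Also
\begin{equation}\label{two}
 \rho_p\log_pN(c)\in2\Z_p\qquad\text{for all } c\in\OO_p^\times.
\end{equation}
\end{lemma}
\begin{proof}
The homomorphism $\log_p:\OO_p^\times\to F_p$ has finite kernel, and it maps $1+p^2\OO_p$ isomorphically onto $p^2\OO_p$, preserving $\mu$. Let $H=\Z_p^\times\overline U$ and $R=R_p(U,\OO)$. Then $\log_pH$ is the $\Z_p$-span of $2p$ and the logarithms of a basis of $U$. Hence $H$ has finite index if and only if $R\neq0$. If $R=0$ there is nothing more to prove.

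Otherwise $\mu(H)=w\,|2pR|_p$, where $w$ is the order of the kernel of $\log_p$ on $H$. Since the $d$ spanning elements are independent, the $p$-part of this kernel lies in $\Z_p^\times$, and so $\nu_p(w)=\nu_p(2)$. The rational number $\mu(H)$ therefore has valuation $-1-\nu_p(R)$. The first claim follows from $I_p=\mu(\OO_p^\times)/\mu(H)$.

The map $\log_p\circ N$ sends $H$ into $2pd\Z_p$. So $I_p\log_pN(c)\in2pd\Z_p$, and this is \e{two}.
\end{proof}

\subsection{Congruences for ray class zeta values}

Let $\ff$ be a nonzero ideal of $\OO_F$ and $E_\ff$ the group of units in $E$ congruent to $1$ modulo $\ff$. For a narrow ray class $C$ modulo $\ff$, let $\zeta(s,C)$ be its partial zeta function. By Siegel and Klingen, $\zeta(1-k,C)$ is rational for integers $k\gqs1$. The following is a special case of \cite[Thm. 0.4]{DR}.

\begin{theorem}[Deligne--Ribet]\label{dr}
Suppose $p^m\mid\ff$ with $m\gqs1$. Let $\fc$ be an integral ideal prime to $\ff$, let $\mathfrak n\in C$ be integral, and put
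$$\Delta_k(\fc,C):=\zeta(1-k,\fc C)-N\fc^{\,k}\,\zeta(1-k,C).$$
Then for all $k\gqs1$ we have $\Delta_k(\fc,C)\in\Z_p$ and $\Delta_k(\fc,C)\equiv N(\fc\mathfrak n)^{k-1}\Delta_1(\fc,C)\pmod{p^m}$.
\end{theorem}

From here on, $\lim_k$ denotes the $p$-adic limit along $k=n(p-1)p^r$ as $r\to\infty$. For $a\in\Z_p^\times$ we have $\lim_ka^k=1$ and $\lim_k(a^k-1)/k=\log_pa$. Let $h^+$ be the narrow class number of $F$. The main theorem of \cite{Col}, which does not assume Leopoldt's conjecture, takes the following form.

\begin{theorem}[Colmez]\label{col}
For every prime $p$,
$$\lim_k\ k\,\zeta_F(1-k)\prod_{\fp\mid p}\bigl(1-N\fp^{k-1}\bigr)=-\frac{h^+R_p(E,\OO_F)}{d}\prod_{\fp\mid p}\bigl(1-N\fp^{-1}\bigr).$$
\end{theorem}

In the classical notation, with its usual sign convention, $h^+R_p(E,\OO_F)/d$ is $2^{d-1}hR_p/\sqrt{D_F}$.

\begin{cor}\label{res}
If $p\mid\ff$ then $\lim_k k\,\zeta(1-k,C)=-R_p(E_\ff,\ff)/d$ for every class $C$ modulo $\ff$.
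\end{cor}
\begin{proof}
Take an integer $a>1$ with $a\equiv1\pmod\ff$. Theorem \ref{dr} with $\fc=(a)$ gives $(1-a^{dk})\zeta(1-k,C)\in\Z_p$. As $\log_pa\ne0$, the sequence $k\zeta(1-k,C)$ is bounded. For any $\fc$ it follows that
$$k\zeta(1-k,\fc C)-k\zeta(1-k,C)=k\Delta_k(\fc,C)+(N\fc^{\,k}-1)\,k\zeta(1-k,C)\longrightarrow0.$$
By Theorem \ref{col}, the sum of $k\zeta(1-k,C)$ over all $C$ tends to $-d^{-1}h^+R_p(E,\OO_F)\prod_{\fl\mid\ff}(1-N\fl^{-1})$. Divide by the number of classes, which is $h^+N\ff\prod_{\fl\mid\ff}(1-N\fl^{-1})/[E:E_\ff]$, and use \e{scale}.
\end{proof}

We also need Clarke's description of the fractional part of $B_k/k$, \cite[Prop. 8]{Cl}, as given in \cite[Thm. 4.1]{OS}. Since $dn\gqs4$, it says that
\begin{equation}\label{clarke}
 \zeta(1-dn)\equiv-\frac{1-1/p}{dn}\pmod{\Z_p}\qquad\text{when } p-1\mid dn.
\end{equation}

\section{Expressing $\zeta(1-n,\A)$ in terms of ray classes}\label{ray}

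Fix a prime $p$ and an integral $\fg\in\A$ with norm prime to $p$. Put $M=\fg^{-1}$, so that $M\otimes\Z_p=\OO_p$. Suppose $\Omega\subseteq M$ is stable under $U$ and is a union of cosets of a fractional $\OO_F$-ideal $\fa\subseteq M$. With $\Omega^+$ its set of totally positive elements, define
\begin{equation*}
 Z(s,\Omega):=\sum_{x\in\Omega^+/U}N(x)^{-s}.
\end{equation*}
The integral ideals in $\A$ are the $x\fg$ with $x\in M^+/U$. Hence $\zeta(s,\A)=N\fg^{-s}Z(s,M)$.

For $v\in\Omega^+$ let $\fb_v=v\OO_F+\fa$ and $\ff_v=\fa\fb_v^{-1}$. The integral ideal $v\fb_v^{-1}$ is prime to $\ff_v$, and we write $C_v$ for its narrow ray class modulo $\ff_v$. The map $x\mapsto x\fb_v^{-1}$ is a bijection from $(v+\fa)^+/E_{\ff_v}$ to the integral ideals in $C_v$. The stabilizer of $v+\fa$ in $U$ is $U\cap E_{\ff_v}$. Therefore
\begin{equation}\label{dec}
 Z(s,\Omega)=\sum_v w_v\,N\fb_v^{-s}\,\zeta(s,C_v),\qquad w_v:=[E_{\ff_v}:U\cap E_{\ff_v}],
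\end{equation}
where $v$ runs over totally positive representatives of the $U$-orbits in the finite set $\Omega/\fa$. In particular $\zeta(1-n,\A)$ is rational.

For $y\in\OO_p\cap F_p^\times$ and $k\gqs 1$, put
\begin{equation*}
 \Omega_y:=M\cap y\OO_p^\times,\qquad z_k(y):=N(y)^{1-k}Z(1-k,\Omega_y)\in\Q_p.
\end{equation*}
The set $\Omega_y$ is of the above kind, because $y\OO_p^\times$ is compact and open.

\begin{lemma}\label{sum}
With $y$ running over representatives of $(\OO_p\cap F_p^\times)/\OO_p^\times$, we have in $\Q_p$
\begin{equation*}
 \zeta(1-n,\A)=N\fg^{\,n-1}\sum_yN(y)^{n-1}z_n(y).
\end{equation*}
The terms are grouped by $\nu_p(N(y))$, and each group is finite.
\end{lemma}
\begin{proof}
For a Dirichlet series $\Phi(s)=\sum_t a_tt^{-s}$, indexed by positive rationals, let $\Phi^{(r)}$ be the subseries with $\nu_p(t)=r$. Take any modulus $\ff$, and consider $\Theta(s)=\sum_C\zeta(s,C)\,C$ in the group ring of the narrow ray class group. Then
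\begin{equation*}
 \Theta^{(0)}(s)=\Theta(s)\prod_{\fp\mid p,\ \fp\nmid\ff}\bigl(1-N\fp^{-s}[\fp]\bigr),\qquad
 \Theta^{(r)}(s)=\Theta^{(0)}(s)\sum_{N\mathfrak q=p^r}N\mathfrak q^{-s}[\mathfrak q],
\end{equation*}
with $\mathfrak q$ integral and prime to $\ff$. These identities continue to $s=1-n$. There, since $n\gqs2$, each Euler factor is inverted by a $p$-adically convergent geometric series. So $\Theta(1-n)=\sum_r\Theta^{(r)}(1-n)$.

By \e{dec} it follows that $Z(1-n,M)=\sum_rZ^{(r)}(1-n,M)$. The compact set of $y\in\OO_p$ with $\nu_p(N(y))=r$ is a finite disjoint union of open sets $y\OO_p^\times$. Thus $Z^{(r)}(s,M)$ is the sum of the corresponding $Z(s,\Omega_y)$.
\end{proof}

\begin{prop}\label{kum}
Let $c\in\OO_p^\times$ and write $z_k=z_k(y)$.
\begin{enumerate}
\item We have $(1-N(c)^k)z_k\in\Z_p$ for all $k\gqs1$.
\item If $m\gqs1$ and $N(x)^k\equiv N(x)^{k'}\pmod{p^m}$ for all $x\in\OO_p^\times$, then
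$$(1-N(c)^k)z_k\equiv(1-N(c)^{k'})z_{k'}\pmod{p^m}.$$
\item We have $\lim_kkz_k=-\rho_pu_y$, where $u_y:=N\fg\cdot N(y)|N(y)|_p\in\Z_p^\times$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix $m\gqs1$. Choose $\fa\subseteq M$ so small that $\fa\otimes\Z_p\subseteq p^my\OO_p$, and apply \e{dec} to $\Omega_y$. For $v\in\Omega_y^+$, the completion of $\fb_v$ at $p$ is generated by $y$. So $p^m\mid\ff_v$, and $N\fb_v/N(y)\in\Z_p^\times$.

Let $\gamma\in\OO$ be totally positive with norm prime to $[M:\fa]$. Multiplication by $\gamma$ permutes the $U$-orbits in $\Omega_y/\fa$. Each $\ff_v$ divides $[M:\fa]$, so $\gamma$ is prime to $\ff_v$. Replacing $v$ by $\gamma v$ then leaves $\fb_v$, $\ff_v$ and $w_v$ unchanged, and replaces $C_v$ by $(\gamma)C_v$. Using \e{dec} with both sets of representatives, and then Theorem \ref{dr}, gives
\begin{align*}
 (1-N(\gamma)^k)z_k&=\sum_vw_v\Bigl(\frac{N\fb_v}{N(y)}\Bigr)^{k-1}\Delta_k((\gamma),C_v)\\
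 &\equiv\sum_vw_v\,N(\gamma v/y)^{k-1}\Delta_1((\gamma),C_v)\pmod{p^m}.
\end{align*}
As $\gamma v/y\in\OO_p^\times$, this proves (i) and (ii) for $c=\gamma$. Such $\gamma$ are dense in $\OO_p^\times$ by the Chinese remainder theorem, so (i) and (ii) hold for all $c$.

For (iii), Corollary \ref{res} and \e{scale} give
\begin{equation*}
 \lim_kkz_k=-\frac{N(y)}d\sum_v\frac{w_vR_p(E_{\ff_v},\ff_v)}{N\fb_v}=-\frac{N(y)}d\,R_p(U,\fa)\sum_v[U:U\cap E_{\ff_v}].
\end{equation*}
The last sum adds up the sizes of the orbits, so it equals
$$|\Omega_y/\fa|=[M:\fa]\,\mu(y\OO_p^\times)=[M:\fa]\,|N(y)|_p\,\mu(\OO_p^\times).$$
Finally, $[M:\fa]R_p(U,\fa)=R_p(U,M)=N\fg\cdot R_p(U,\OO)$, and (iii) follows from \e{lam}.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{exact}}\label{pf}

\begin{proof}[Proof of Theorem \ref{exact}]
Choose $c\in\OO_p^\times$ with $m:=\nu_p(N(c)^n-1)$ as small as possible, and put $\tau=N(c)^n$. Then $p$ is admissible exactly when $m\gqs\nu_p(2p)$. We find each $z_n(y)$ modulo $\Z_p$ and insert the result into Lemma \ref{sum}.

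{\bf The case $m=0$.} Here $1-\tau$ is a unit, and Proposition \ref{kum}(i) gives $z_n(y)\in\Z_p$. Hence $\zeta(1-n,\A)\in\Z_p$.

From now on $m\gqs1$. If $n\mid k$ then $N(x)^k\equiv1\equiv N(x)^n\pmod{p^m}$ for all $x\in\OO_p^\times$. So by Proposition \ref{kum}(ii),
$$(1-\tau)z_n(y)\equiv\frac{1-N(c)^k}{k}\cdot kz_k(y)\pmod{p^m}.$$
Take the limit in $k$ with Proposition \ref{kum}(iii), and divide by $1-\tau$, to get
\begin{equation}\label{key}
 z_n(y)\equiv u_y\,\frac{\rho_p\log_pN(c)}{1-\tau}\pmod{\Z_p}.
\end{equation}

{\bf The case $p=2$, $m=1$.} The right side of \e{key} is in $\Z_2$ by \e{two}. Again $\zeta(1-n,\A)\in\Z_2$. This completes the treatment of the primes that are not admissible.

{\bf Admissible primes.} Now $\nu_p(\log_p\tau)=m$. The logarithm series shows that $\tau-1-\log_p\tau$ has valuation at least $2m-\nu_p(2)$. Hence
$$\frac1{1-\tau}+\frac1{\log_p\tau}=\frac{\tau-1-\log_p\tau}{(\tau-1)\log_p\tau}\in\tfrac12\Z_p.$$
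By \e{two} we may therefore replace $1-\tau$ in \e{key} with $-\log_p\tau=-n\log_pN(c)$. Together with \e{clarke} and $\lambda_p\in\Z_p$, this gives
$$z_n(y)\equiv-u_y\frac{\rho_p}{n}=-u_y\lambda_p\frac{1-1/p}{dn}\equiv u_y\lambda_p\,\zeta(1-dn)\pmod{\Z_p}.$$
Lemma \ref{sum} now yields \e{cong}. The numbers $\sigma_p$, $N\fg$ and $\ib$ are $p$-adic units, so \e{den} follows from Lemma \ref{ind}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) and the first claim in (ii) follow from \e{den} and Lemma \ref{ind}. Part (iii) follows from (ii) and Brumer's theorem, since real abelian fields exist in every degree. It remains to find orders that attain $\jb_F$, and we may assume $\jb_F>1$.

For a positive integer $T$, let $\OO$ be the ring generated by the group $E^T$ of $T$th powers of totally positive units. This group has rank $d-1$, so it lies in no proper subfield, and $\OO$ is an order of $F$. We show that $\OO$ works whenever $T$ is sufficiently divisible.

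Let $p\mid\jb_F$, and let $\Lambda$ be the $\Z_p$-span of $\log_pE$. Since Leopoldt's conjecture holds at $p$, the sum $\Z_p\oplus\Lambda$ is a full lattice in $F_p$. Put $L=T\Lambda$ and $\mathcal B=\Z_p\oplus L$. For $T$ sufficiently divisible we have, at all $p\mid \jb_F$ at once,
\begin{equation}\label{small}
 E^T\subseteq1+p^2\OO_{F,p},\qquad L\subseteq p^2\OO_{F,p},\qquad L\cdot L\subseteq p^3\mathcal B.
\end{equation}
The last inclusion holds as soon as $T\Lambda\cdot\Lambda\subseteq p^3(\Z_p\oplus\Lambda)$. It shows that $\mathcal B$ is a local ring with maximal ideal $p\Z_p\oplus L$.

For $x\in L$ and $i\gqs2$ we have $x^i\in p^{3\lfloor i/2\rfloor}\mathcal B$, while $\nu_p(i!)\lqs2\lfloor i/2\rfloor$. So $\exp x\in1+x+p\mathcal B$. In particular
$$\ee^T=\exp(T\log_p\ee)\in1+T\log_p\ee+p\mathcal B\qquad(\ee\in E).$$
Thus $\OO_p\subseteq\mathcal B$, and Nakayama's lemma gives $\OO_p=\mathcal B$.

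It follows that $R_p(E^T,\OO)$ is a $p$-adic unit and that $\mu(\OO_p^\times)=1-1/p$. Since $E^T\subseteq U$, we get $\nu_p(\lambda_p)\lqs0$ from \e{scale}. So $\nu_p(I_p)=0$ by Lemma \ref{ind}. Also $\OO_p^\times=\Z_p^\times(1+L)$. Elements of $1+L$ have norm $1$ modulo $p^2$ by \e{small}, and $a^{dn}\in1+2p\Z_p$ for $a\in\Z_p^\times$. Hence $p$ is admissible.

By \e{den}, every class of $\OO$ has denominator $\jb_F$. The index $[\OO_F:\OO]$ is unbounded as $\nu_p(T)$ grows, so there are infinitely many such orders.
\end{proof}

\section{Maximal orders}\label{mx}

In this section $\OO=\OO_F$, so $U=E$. The extra divisibility at $2$ comes from Hilbert reciprocity. The idea that it makes totally positive units isotropic at $2$ is familiar from work on unit signatures; see \cite{AF,DV}.

\begin{prop}\label{hil}
For every totally real $F$ of degree $d$ we have $\nu_2(I_2(\OO_F))\gqs\lfloor d/2\rfloor$.
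\end{prop}
\begin{proof}
Suppose there are $r$ primes above $2$. Let $\langle\ ,\ \rangle$ be the product of the quadratic Hilbert symbols at these primes. It is nondegenerate on $F_2^\times/(F_2^\times)^2$, which has dimension $d+2r$ over $\F_2$. The units give a subspace $V$ of dimension $d+r$. Its orthogonal complement $V_0\subseteq V$ has dimension $r$, and consists of the classes whose square roots generate unramified extensions. So the form is nondegenerate on $W=V/V_0$, of dimension $d$.

Since $5\in V_0$, the image of $\Z_2^\times\overline E$ in $W$ is spanned by $-1$ and the image $X$ of $E$. If $\ee\in E$ and $\eta\in\OO_F^\times$, their Hilbert symbols at the odd primes and the real places are trivial. By the product formula, $\langle\ee,\eta\rangle=1$. So $X$ is totally isotropic and orthogonal to $-1$. Similarly $\langle-1,-1\rangle=(-1)^d$.

For $d$ even, the span of $X$ and $-1$ is totally isotropic, and has dimension at most $d/2$. For $d$ odd, $\dim X\lqs(d-1)/2$. In both cases the span has codimension at least $\lfloor d/2\rfloor$ in $W$.
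\end{proof}

In the other direction we need fields with small $I_p$. Call $F$ \emph{suitable at $p$} if $p$ is admissible for $\OO_F$ for all $n$ with $p\mid\jb$. Then \e{den} gives
\begin{equation}\label{kap}
 \nu_p(\kappa(d,n))\lqs\nu_p(I_p(\OO_F))\qquad\text{for all $n$.}
\end{equation}
For odd $p$ put $e=\gcd(d,p-1)$. If $p-1\mid dn$ then $p-1\mid en$. So $F$ is suitable at $p$ provided that the norms of all elements of $\OO_{F,p}^\times$ are $e$th powers modulo $p$.

We use polynomials $\prod(x-a_i)+B$. Their explicit units were studied by Ankeny, Brauer and Chowla \cite{ABC} and by Bernstein and Hasse \cite{BH}. The point here is to make these units generate the local units at $p$.

\begin{prop}\label{con}
Let $p>2d$ be prime, $e=\gcd(d,p-1)$ and $q=d/e$. Suppose there are a monic $g\in\F_p[x]$ of degree $q$ and $b\in\F_p^\times$ such that $g$ and $g^e-b^e$ each split into distinct linear factors. Then some totally real field of degree $d$ is suitable at $p$ and has $\nu_p(I_p(\OO_F))=0$.
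\end{prop}
\begin{proof}
Lift the roots of $g$ to integers $\xi$, and lift the roots of $g^e-b^e$ to integers $a_1,\dots,a_d$. No $a_i$ is congruent to any $\xi$. Put $G=\prod_i(x-a_i)$. Fix an integer $B_0$ lifting $b^e$, and consider
$$f=G+B,\qquad B=B_0+p\beta,\qquad\beta\in\Z.$$
As $f\equiv g^e\pmod p$, Hensel's lemma gives $f=\prod_\xi f_\xi$ over $\Z_p$, with $f_\xi$ monic and $f_\xi\equiv(x-\xi)^e$.

{\bf The local ring.} Exclude the at most $q$ classes of $\beta$ modulo $p$ for which $p^2$ divides some $f(\xi)$. Then each $f_\xi$ is Eisenstein in $x-\xi$. So $\mathcal R=\Z_p[x]/(f)=\Z_p[\theta]$ is a product of rings of integers of totally ramified extensions of degree $e$. The norms of its units are $e$th powers modulo $p$. Let $\fP$ be its radical. Since $e<p-1$, the logarithm maps $\mathcal R^\times$ onto $\fP$, with kernel of order prime to $p$. We will choose $\beta$ so that the elements $u_i=\log_p(\theta-a_i)$ are a $\Z_p$-basis of $\fP$. This means that
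$$\phi:\F_p^d\to\fP/p\fP,\qquad(c_i)\mapsto\sum_ic_iu_i,$$
should be injective.

{\bf The map $\phi$ modulo $p\mathcal R$.} We have $\fP/p\mathcal R=(g)/(g^e)$, and differentiation maps this isomorphically onto $\F_p[x]/(g^{e-1})$. Expand $u_i$ in powers of $\theta-\xi$ in each factor. Because $p>2e$, the constant term and the terms of degree at least $e$ lie in $p\mathcal R$. So $u_i$ is sent to $1/(x-a_i)$. Therefore the vectors with $\phi(c_i)\in p\mathcal R/p\fP$ form the subspace $K$ given by
$$\sum_i\frac{c_i}{x-a_i}=\frac{g^{e-1}w}{G},\qquad w\in\F_p[x],\quad\deg w<q.$$
This subspace has dimension $q$ and does not depend on $\beta$.

{\bf The map $\phi$ on $K$.} Let $\Tr_\xi$ be the trace from the factor belonging to $\xi$. The maps $p^{-1}\Tr_\xi$ identify $p\mathcal R/p\fP$ with $\F_p^q$, and $\Tr_\xi u_i=\log_pf_\xi(a_i)$. So the $\xi$-coordinate of $\phi$ on $K$ is
\begin{equation}\label{coord}
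 \sum_ic_i\,p^{-1}\log_pf_\xi(a_i)\ \bmod p.
\end{equation}
Write $1/g^e=\sum_\xi r_\xi/(x-\xi)^e$ in $\F_p(x)$, with $\deg r_\xi<e$. Let $f_\xi^0$ be the factors for $\beta=0$. Multiplying out, and using the uniqueness in Hensel's lemma, shows that $f_\xi\equiv f_\xi^0+p\beta r_\xi\pmod{p^2}$. Hence \e{coord} is an affine function of $\beta$, with slope
$$\sum_i\frac{c_i\,r_\xi(a_i)}{(a_i-\xi)^e}=-\operatorname*{Res}_{x=\xi}\ \frac{g^{e-1}w}{G}\cdot\frac{r_\xi}{(x-\xi)^e}=-\frac{w(\xi)}{G(\xi)g'(\xi)}.$$
The first equality is the residue theorem. The second holds because $r_\xi/(x-\xi)^e-1/g^e$ is regular at $\xi$.

Thus $\phi|_K=\phi_0+\beta\phi_1$ with $\phi_1:K\to\F_p^q$ invertible. Its determinant is a polynomial in $\beta$ of degree $q$, so it vanishes for at most $q$ classes. As $p>2q$, some $\beta$ avoids all the excluded classes, and for this $\beta$ the map $\phi$ is injective.

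{\bf The global field.} The conditions just arranged depend only on $B$ and the $a_i$ modulo $p^2$. Replace $B$ by a prime $\ell$ in the same class. Replace the $a_i$ by multiples of $\ell$ in their classes, so far apart that $f=G+\ell$ changes sign near each $a_i$. Then $f$ is Eisenstein at $\ell$, and $F=\Q(\theta)$ is totally real of degree $d$ with $\OO_{F,p}=\mathcal R$. In particular $F$ is suitable at $p$.

Each $\theta-a_i$ has norm $\pm\ell$, so it generates the only prime above $\ell$. Hence $(\theta-a_i)^{2d}/\ell^2\in E$. As $p\nmid2d$, the logarithm of $\Z_p^\times\overline E$ contains every $u_i$, and so equals $\fP$. Therefore $I_p$ is finite and prime to $p$.
\end{proof}

\begin{lemma}\label{weil}
For fixed $d$, the hypothesis of Proposition \ref{con} holds for all sufficiently large $p$.
\end{lemma}
\begin{proof}
Take $g=x(x-1)\cdots(x-q+1)$. Over $\F_p(t)$ we have $g^e-t^e=\prod_{\omega^e=1}(g-\omega t)$. By Hensel's lemma this polynomial has $d$ distinct roots $\xi+\omega t/g'(\xi)+\cdots$ in $\F_p[[t]]$. Its splitting field therefore has constant field $\F_p$. This field has degree at most $d!$ over $\F_p(t)$, and is tamely ramified because $p>d$. It is unramified away from infinity and the zeros of the discriminant, whose number is bounded in terms of $d$. So its genus is bounded in terms of $d$.

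By Weil's bound it has $p+O_d(\sqrt p)$ places of degree one. All but $O_d(1)$ of them lie over values $t=b\in\F_p^\times$ where the discriminant is nonzero. Any such $b$ will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{max}]
Part (i) follows from \e{den} and Proposition \ref{hil}.

{\bf Part (ii).} By Proposition \ref{con}, Lemma \ref{weil} and \e{kap}, the primes dividing $\kappa(d,n)$ are bounded in terms of $d$. For each remaining $p$ it is enough, by \e{kap} and Brumer's theorem, to find a real abelian field of degree $d$ that is suitable at $p$.

Let $\chi_p$ be a Dirichlet character modulo $p$ of order $\gcd(d,p-1)$ if $p$ is odd, and modulo $4$ of order $\gcd(d,2)$ if $p=2$. Take a prime $\ell\neq p$ with $\ell\equiv1\pmod{2d}$ if $\chi_p$ is even. If $\chi_p$ is odd, so that $d$ is even, take $\ell\equiv d+1\pmod{2d}$ instead. A character $\chi_\ell$ of order $d$ modulo $\ell$ then has the same parity as $\chi_p$. So $\chi_p\chi_\ell$ defines a real cyclic field of degree $d$. By class field theory, the norms of its local units at $p$ lie in the kernel of $\chi_p$. This shows suitability, noting for $p=2$ that $n$ is even when $d$ is odd.

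{\bf Part (iii) for $d=2$.} Proposition \ref{con} applies to every $p\gqs5$, with $g=x$ and $b=1$. For $p=2,3$ use $F=\Q(\sqrt3)$. The values of $x^2-3y^2$ that are units are $1$ modulo $2p$ in $\Z_p$, so $F$ is suitable at both primes. With $\ee=2+\sqrt3$ and $\ee^2=7+4\sqrt3$, formula \e{quad} gives
$$\lambda_3=\sum_{i\gqs0}\frac{3^i}{(2i+1)2^{2i+1}}\equiv\frac58\pmod9,\qquad
\lambda_2=\frac12\sum_{i\gqs0}\frac{3^i}{2i+1}\Bigl(\frac47\Bigr)^{2i+1}\in2\Z_2^\times.$$
So $\kappa(2,n)\mid2$, and equality holds by (i).

{\bf Part (iii) for $d=3$, odd primes.} Here $n$ is even. Proposition \ref{con} applies to every $p\gqs7$. If $p\equiv1\pmod3$ take $g=x$ and $b=1$. Otherwise take $g=x(x-4)(x-5)$ and $b=12$, for which $g-b=(x-1)(x-2)(x-6)$.

Every cubic field is suitable at $2$, $3$ and $5$, since for these primes $p-1\mid3n$ implies $p-1\mid n$. For $F=\Q(\cos(2\pi/9))$ and $\chi$ a cubic character of conductor $9$,
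$$\zeta_F(-3)=\zeta(-3)\Bigl|\frac{B_{4,\chi}}4\Bigr|^2=\frac1{120}\cdot\frac{796}3=\frac{199}{90}.$$
This is the sum of the values $\zeta(-3,\A)$, and the corresponding $\jb$ is $2^3\cdot3^2\cdot5\cdot7\cdot13$. So \e{den} forces $\nu_3(I_3)=\nu_5(I_5)=0$.

{\bf Part (iii) for $d=3$, $p=2$.} Let $F=\Q(\theta)$, where $\theta$ is a root of
$$f=x^3-25x^2+12x-1=(x-22)(x^2-3x+1)+21-55x.$$
This is irreducible modulo $2$, so $\OO_{F,2}=\Z_2[\theta]$ and $\mu(\OO_{F,2}^\times)=7/8$. Put $\alpha=(3-\sqrt5)/2$, a root of $x^2-3x+1$. The number $f(\alpha)=21-55\alpha$ is negative and has norm $1$, so $\eta=\theta^2-3\theta+1$ is a unit. Checking signs places the roots of $f$ in $(0,1/4)$, $(1/4,\alpha)$ and $(3,\infty)$. Hence $\theta$ and $\eta$ are totally positive units.

From $\theta^3\equiv\theta^2+4\theta+1$ and $\theta^4\equiv5\theta^2+5\theta+1\pmod8$ we find
$$-\theta^7\equiv1+2\theta\pmod4,\qquad\eta\theta^{-4}\equiv1+4(1+\theta)\pmod8.$$
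The logarithms are $2(\theta+\theta^2)$ modulo $4$ and $4(1+\theta)$ modulo $8$. Their determinant with $1$ has valuation $3$, so $\nu_2(R_2(E,\OO_F))\lqs3$ by \e{scale}. Then $\nu_2(I_2)=\nu_2(\lambda_2)\lqs1$. So $\kappa(3,n)\mid2$, and equality holds by (i).
\end{proof}

\section{Further formulas for $\Psi_n(A)$}\label{fur}

Let $A\in\mathrm{SL}(2,\Z)$ be primitive hyperbolic with trace $t$. Let $u$ be the greatest common divisor of its off-diagonal entries and the difference of its diagonal entries. The class $\A$ in \e{duke} belongs to the order of discriminant $D=(t^2-4)/u^2$, and $U$ is generated by $\ee=(|t|+u\sqrt D)/2$.

The norm form shows which primes are admissible. An odd $p$ is admissible if and only if $p-1\mid n$, or else $p\mid D$ and $p-1\mid2n$. The prime $2$ is admissible if and only if $n$ is even or $D\equiv0,12\pmod{16}$. Theorem \ref{exact} and \e{quad} now determine $\Psi_n(A)$ modulo $\jb_n$.

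\begin{cor}\label{modj}
If $p$ is not admissible then $\Psi_n(A)\in\jb_n\Z_p$. If $p$ is admissible and $\fg\in\A$ is integral with norm prime to $p$, then
\begin{equation*}
 \Psi_n(A)\equiv2\,\ib_n\,\sigma_p\,N\fg^{\,n}\Bigl(1-\frac{\chi_D(p)}p\Bigr)\frac{\log_p\ee}{\sqrt D}\pmod{\jb_n\Z_p}.
\end{equation*}
The factor $\sigma_p$ may be omitted unless $p=2$ and $n\in\{2,4\}$.
\end{cor}

The last claim holds because $n-1\gqs\nu_p(\jb_n)$ in all other cases. As an example take $D=40$ and $n=2$, so that $\ib_2/\jb_2=1/120$ and $\ee=19+6\sqrt{10}$. The corollary gives $\Psi_2\equiv6\pmod8$, $\Psi_2\equiv1\pmod3$ and $\Psi_2\equiv-N\fg^2\pmod5$. The two classes have zeta values $47/60$ and $23/60$, so $\Psi_2$ is $94$ and $46$, in agreement.

\begin{cor}
For every $n\gqs2$, the symbol $\Psi_n(A)$ is odd if and only if $t\equiv2\pmod4$ and $u$ is odd.
\end{cor}
\begin{proof}
By \e{den}, $\Psi_n(A)$ is odd exactly when $2$ is admissible and $\nu_2(I_2)=0$. Suppose $\nu_2(I_2)=0$. The norm is $1$ modulo $8$ on $\Z_2^\times\overline U$, and hence on all of $\OO_2^\times$. So $2$ is automatically admissible. Moreover $D=4D'$ is even, since for odd $D$ the norm maps onto $\Z_2^\times$. If $D'$ were odd, the units $\sqrt{D'}$ and $2+\sqrt{D'}$ would have different norms modulo $8$. So $D'$ is even, and the norm of $1+\sqrt{D'}$ shows that $32\mid D$.

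Whenever $32\mid D$, the number $t/2$ is odd and \e{quad} gives
$$\lambda_2=\sum_{i\gqs0}\frac{(D/4)^i}{2i+1}\Bigl(\frac{2u}{|t|}\Bigr)^{2i+1}\in u\Z_2^\times.$$
Thus $\Psi_n(A)$ is odd if and only if $32\mid D$ and $u$ is odd. For odd $u$, the relation $t^2-4=u^2D$ makes $32\mid D$ equivalent to $t\equiv2\pmod4$.
\end{proof}

\end{document}
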